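\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\op{\operatorname{op}}
\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Str{\operatorname{\bf Str}}
\newcommand\colim{\operatorname{colim}}
\newcommand\im{\operatorname{im}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\cc{\mathcal{C}}
\newcommand\ck{\mathcal{K}}


\begin{document}
\title[Nearly presentable generators]
{Local presentability from nearly presentable generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short direct proofs of two theorems of Positselski and Rosick\'y. The first says that near local presentability implies local presentability for abelian categories. The second says that the same implication for categories with regular factorizations is equivalent to Vop\v enka's principle. The abelian proof needs neither exactness of directed colimits nor a representation theorem, and it bounds the presentability rank explicitly.
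\end{abstract}

\maketitle

\section{Introduction}

The theory of locally presentable categories goes back to P. Gabriel and F. Ulmer \cite{GU}. To prove that a cocomplete category is locally $\kappa$-presentable, one has to find a strong generator whose objects are $\kappa$-presentable, i.e., whose hom-functors preserve all $\kappa$-directed colimits. L. Positselski and J. Rosick\'y \cite{PR2} studied what happens when the generator is tested only on the colimits which build a coproduct from its small subcoproducts. They called the resulting categories nearly locally presentable and proved two main theorems. For abelian categories, the weaker test already implies local presentability (\cite{PR2}, 3.5). For categories with regular factorizations, it does so if and only if Vop\v enka's principle holds (\cite{PR2}, 3.6).

Both proofs in \cite{PR2} start from the stability of monomorphisms under $\lambda$-directed colimits. In the abelian case, an adaptation of two results from \cite{M} turns this into exactness of $\lambda$-directed colimits. Local presentability is then obtained from \cite{PR1}, 2.2. That theorem rests in turn on Vitale's characterization of localizations of algebraic categories \cite{V} and on a theorem of Borceux and Kelly about localizations \cite{BK}. In the case of regular factorizations, kernel pairs have to be produced first, by a transfinite construction and the completeness theorem of \cite{AHR}. Stability of monomorphisms then gives a small dense subcategory, to which \cite{AR}, 6.14 is applied.

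We prove both theorems without this machinery. In the abelian case, we check from the definition that a generator is presentable. For a projective generator this is a known computation (see \cite{PR1}, Section 1.1 and \cite{S}, Proposition 1.1). Our observation is that projectivity can be dropped: the required liftings exist after covering the domain by copies of the generator, and the number of copies does not depend on the diagram. With regular factorizations, we check that small coproducts of generating objects are already dense. This is the classical argument for abstractly finite generators, coming from Lawvere's characterization of varieties \cite{L} (cf.\ \cite{GU}, \S7 and \cite{AR1}, Section 3). It needs no limits and no co-wellpoweredness.

The two set-theoretical ingredients are known in substance, and we include their proofs. Proposition~\ref{bounded} is due to Rosick\'y, Trnkov\'a and Ad\'amek \cite{RTA} (see \cite{AR}, 6.14). We prove it by elementary embeddings, a method applied to such questions in \cite{BCMR} and \cite{BB}. The counterexample in \ref{vp} is, like the one in \cite{PR2}, a variant of \cite{AR}, 6.12.

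\section{Nearly presentable generators}

All categories are locally small, and $\lambda$, $\kappa$ denote infinite regular cardinals. A small full subcategory $\ca$ of $\ck$ determines the restricted Yoneda functor $E_\ca:\ck\to\Set^{\ca^{\op}}$. Recall that $\ca$ is a \textit{generator} if $E_\ca$ is faithful, a \textit{strong generator} if $E_\ca$ also reflects isomorphisms, and \textit{dense} if $E_\ca$ is full and faithful.

\begin{defi}[\cite{PR2}]\label{near}
An object $A$ of a category $\ck$ with coproducts is \textit{nearly $\lambda$-presentable} if, for every family $(K_i)_{i\in I}$, the canonical map
$$
\colim_{J\subseteq I,\ |J|<\lambda}\ \ck\Big(A,\coprod_{j\in J}K_j\Big)\longrightarrow\ck\Big(A,\coprod_{i\in I}K_i\Big)
$$
is bijective. A category is \textit{nearly locally $\lambda$-presentable} if it is cocomplete, has a strong generator formed by such objects, and is weakly co-wellpowered (the strong quotients of each object form a set). It is \textit{nearly locally presentable} if this holds for some $\lambda$.
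\end{defi}

\begin{rem}\label{small}
To deduce local presentability, we will only use that the maps in \ref{near} are surjective. In that case we call $A$ \textit{$\lambda$-small}, as is customary in additive categories. If $\kappa\geq\lambda$, then a coproduct of less than $\kappa$ $\lambda$-small objects is $\kappa$-small: choose a set $J$ for each summand and take the union.
\end{rem}

We say that $\ck$ has \textit{regular factorizations} if each of its morphisms has the form $mq$ with $q$ a regular epimorphism and $m$ a monomorphism.

\begin{propo}\label{dense}
Let $\ck$ have coproducts, regular factorizations and a strong generator $\ca$ of $\lambda$-small objects. Then the coproducts of less than $\lambda$ objects of $\ca$ form a dense subcategory.
\end{propo}

\begin{proof}
Let $\cb\supseteq\ca$ be a small full subcategory representing these coproducts. Throughout, $A$ ranges over $\ca$ and $B$ over $\cb$. Clearly $E_\cb$ is faithful. A natural transformation $E_\cb K\to E_\cb L$ assigns to each $f:B\to K$ a morphism $f':B\to L$ so that $(fb)'=f'b$ for all morphisms $b$ of $\cb$ with codomain $B$. We need $t:K\to L$ with $f'=tf$ for all $f$.

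Put $C=\coprod_{f:A\to K}A$, and let $e:C\to K$ and $h:C\to L$ have the components $f$ and $f'$, respectively. In a regular factorization $e=mq$, every $f:A\to K$ factorizes through $m$. So $E_\ca m$ is invertible, and therefore so is $m$. Thus $e$ is a coequalizer of some pair $u,v:M\to C$.

Any $x:A\to C$ can be written as $x=sy$, where $s:B\to C$ is a subcoproduct injection. The morphisms $hs$ and $(es)'$ agree on each summand of $B$. Hence
$$
hx=(es)'y=(ex)'.
$$
In particular, $hua=(eua)'=(eva)'=hva$ for all $a:A\to M$. Thus $hu=hv$, and $h=te$ for some $t$. This means that $tf=f'$ for all $f:A\to K$. Finally, given $f:B\to K$, we have $tfa=(fa)'=f'a$ for all $a:A\to B$, and so $tf=f'$.
\end{proof}

\section{Abelian categories}

We write $G^{(S)}$ for the coproduct of copies of $G$ indexed by a set $S$. If $S\subseteq\ck(G,X)$, then $e_S:G^{(S)}\to X$ denotes the morphism whose $s$-th component is $s$. The next lemma is our substitute for projectivity.

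\begin{lemma}\label{lift}
Let $G$ be a generator of a cocomplete abelian category $\ck$, and let $f:X\to Y$ and $p:Z\to Y$ satisfy $\im f\subseteq\im p$. Then there is $S\subseteq\ck(G,X)$ such that $e_S$ is an epimorphism and $fe_S$ factorizes through $p$.
\end{lemma}

\begin{proof}
Let $S$ consist of all $s:G\to X$ such that $fs$ factorizes through $p$. Then $fe_S$ factorizes through $p$. The pullback $q:W\to X$ of $p$ along $f$ is an epimorphism, since it is also a pullback of $Z\to\im p$. The morphisms $G\to W$ are jointly epimorphic, hence so are their composites with $q$. These composites belong to $S$.
\end{proof}

\begin{theo}[\cite{PR2}, 3.5]\label{abelian}
If an abelian category $\ck$ is nearly locally presentable, then it is locally presentable.
\end{theo}

\begin{proof}
Let $G$ be the coproduct of the objects of a generator as in \ref{near}. Then $G$ is a generator and, following \ref{small}, it is $\lambda$-small for some $\lambda$. Put $R=\ck(G,G)$ and choose $\kappa$ such that
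\begin{equation}\tag{$*$}
\kappa\geq\lambda\qquad\text{and}\qquad\kappa>|\ck(G,G^{(R)})|.
\end{equation}
In particular, $\kappa>|R|$. Generators of abelian categories are strong, so it suffices to prove that $G$ is $\kappa$-presentable.

Let $k_{ij}:K_i\to K_j$ be a $\kappa$-directed diagram with a colimit $k_i:K_i\to K$. The usual construction of colimits gives an exact sequence
$$
\coprod_{j\leq l}K_j\xrightarrow{\ d\ }\coprod_jK_j\xrightarrow{\ p\ }K\longrightarrow0.
$$
Here $pu_j=k_j$ for the coproduct injections $u_j$, and the component of $d$ at the pair $(j,l)$ is $u_j-u_lk_{jl}$.

\smallskip
(a) \textit{If $|\ck(G,X)|<\kappa$ and $f:X\to K_i$ satisfies $k_if=0$, then $k_{im}f=0$ for some $m\geq i$.}

We have $\im(u_if)\subseteq\ker p=\im d$. Following \ref{lift}, $u_ife_S=dg$ for an epimorphism $e_S:G^{(S)}\to X$ with $|S|<\kappa$ and some $g$. By \ref{small}, $g$ factorizes through a subcoproduct indexed by less than $\kappa$ pairs $(j,l)$. Let $m$ be an upper bound of $i$ and of all the indices in these pairs. Define $t:\coprod_jK_j\to K_m$ by $tu_j=k_{jm}$ for $j\leq m$ and $tu_j=0$ otherwise. Then $td$ vanishes on each summand $(j,l)$ with $l\leq m$. Hence
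$$
k_{im}fe_S=tu_ife_S=tdg=0,
$$
and so $k_{im}f=0$.

\smallskip
(b) \textit{Every $f:G\to K$ factorizes through some $k_m$.}

Following \ref{lift}, there is $S\subseteq R$ such that $e_S:G^{(S)}\to G$ is an epimorphism and $fe_S$ lifts along $p$. By \ref{small}, the lifting factorizes through a coproduct of less than $\kappa$ objects $K_j$. Taking an upper bound $i$ of their indices, we get $fe_S=k_ig$ for some $g:G^{(S)}\to K_i$.

Let $n:N\to G^{(S)}$ be the kernel of $e_S$. Then $k_ign=0$, and $|\ck(G,N)|<\kappa$ because $N$ is a subobject of $G^{(R)}$. By (a), $k_{im}gn=0$ for some $m\geq i$. Since $e_S$ is the cokernel of $n$, we have $k_{im}g=he_S$ for some $h:G\to K_m$. Thus $k_mhe_S=fe_S$, and so $k_mh=f$.

\smallskip
The homomorphism $\colim_i\ck(G,K_i)\to\ck(G,K)$ is injective by (a) for $X=G$, and surjective by (b).
\end{proof}

\begin{rem}
The proof shows that a cocomplete abelian category with a $\lambda$-small generator $G$ is locally $\kappa$-presentable for every $\kappa$ satisfying $(*)$.
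\end{rem}

\section{Categories with regular factorizations}

As in \cite{AR}, we work with sets and classes and assume choice for classes. Structures are first-order structures whose signature is a set. Recall that \textit{Vop\v enka's principle} asserts that any proper class of structures of one signature has two distinct members one of which embeds elementarily into the other. It is a standard fact that this is equivalent to the non-existence of a rigid proper class of graphs (see \cite{AR}, Chapter 6 and \cite{BCMR}). We use it in the following well-known form, called structural reflection (see \cite{B}).

\begin{lemma}\label{reflect}
Assume Vop\v enka's principle and let $\cc$ be a class of structures of one signature. Then there is $\kappa$ such that every member of $\cc$ receives an elementary embedding from a member of cardinality less than $\kappa$.
\end{lemma}

\begin{proof}
Suppose not. By recursion on the ordinals, choose $\kappa_\alpha$ greater than $|M_\beta|$ for all $\beta<\alpha$, and choose $M_\alpha\in\cc$ witnessing that $\kappa_\alpha$ fails. The identity of $M_\alpha$ shows that $|M_\alpha|\geq\kappa_\alpha$. For $\beta<\alpha$, there is no elementary embedding $M_\beta\to M_\alpha$ by the choice of $M_\alpha$, and none $M_\alpha\to M_\beta$ by cardinality. This contradicts Vop\v enka's principle.
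\end{proof}

\begin{propo}[\cite{RTA}]\label{bounded}
Under Vop\v enka's principle, a cocomplete category $\ck$ with a small dense subcategory $\cb$ is locally presentable.
\end{propo}

\begin{proof}
Use $E_\cb$ to regard $\ck$ as a full subcategory of $\Set^{\cb^{\op}}$. Let $\cc$ be the class of all reflections into $\ck$. These are the morphisms of presheaves $r:P\to K$, $K\in\ck$, through which every morphism from $P$ to an object of $\ck$ factorizes uniquely. We view such an $r$ as a structure on the disjoint union of the sets $PB$ and $KB$, $B\in\cb$. It has a unary relation for each of these sets, and a binary relation for the graph of each of the maps $r_B$, $Pb$ and $Kb$, where $b$ is a morphism of $\cb$. Take $\kappa$ as in \ref{reflect} and greater than the number of morphisms of $\cb$. A presheaf with less than $\kappa$ elements is then $\kappa$-presentable, being the colimit of a diagram of representables of size less than $\kappa$.

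Consider a $\kappa$-directed diagram $(K_i)$ in $\ck$. Let $P$ be its colimit in presheaves and $K$ its colimit in $\ck$. The comparison morphism $r:P\to K$ belongs to $\cc$. So it receives an elementary embedding $(u,v)$ from some $r'\in\cc$ of cardinality less than $\kappa$:
$$
\xymatrix@=3pc{
P' \ar[r]^{r'} \ar[d]_{u} & K' \ar[d]^{v} \ar@{-->}[dl]_{w}\\
P \ar[r]_{r} & K
}
$$
Since $P'$ is $\kappa$-presentable, $u$ factorizes through some $K_i$, and hence through the reflection $r'$. Write $u=wr'$. Then $rwr'=vr'$, and uniqueness of factorizations through $r'$ gives $rw=v$.

The components of $r'$ are injective because those of $u$ are. For $z\in K'B$, the element $v_B(z)=r_B(w_B(z))$ lies in the image of $r_B$. By elementarity, $z$ lies in the image of $r'_B$. Thus each $r'_B$ is bijective and, by elementarity again, so is each $r_B$. But $r_B$ is the canonical map $\colim_i\ck(B,K_i)\to\ck(B,K)$. Hence the strong generator $\cb$ consists of $\kappa$-presentable objects.
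\end{proof}

\begin{theo}[\cite{PR2}, 3.6]\label{vp}
The following statements are equivalent:
\begin{enumerate}
\item Vop\v enka's principle holds.
\item All nearly locally presentable categories with regular factorizations are locally presentable.
\item All nearly locally $\aleph_0$-presentable regular categories are locally presentable.
\end{enumerate}
\end{theo}

\begin{proof}
Following \ref{dense} and \ref{bounded}, (1) implies (2). Clearly (2) implies (3). We assume that (1) fails and construct a counterexample to (3).

Let $\cc$ be a proper class of structures of one signature with no elementary embedding between distinct members. It has only a set of members of each cardinality. So their cardinalities are unbounded, and we can assume that all members are infinite. Pass to the relational signature $\Sigma$ having one symbol for each formula $\varphi(x_1,\dots,x_n)$, $n\geq1$. Every $\Sigma$-homomorphism between members of $\cc$ is then an elementary embedding. Since $x_1\neq x_2$ is among the formulas, every homomorphism from a member of $\cc$ to a disjoint union lands in one summand.

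Let $\Str\Sigma$ be the category of all $\Sigma$-structures, including the empty one, and homomorphisms. It is regular, and its regular epimorphisms are the homomorphisms which are surjective on elements and on each relation. Call a structure \textit{$\cc$-free} if it receives no homomorphism from a member of $\cc$. Let $\ck$ be the full subcategory formed by the $\cc$-free structures and the one-element structures.

\smallskip
(a) \textit{$\ck$ is cocomplete, regular and weakly co-wellpowered.}
If $X$ is not $\cc$-free, then every object of $\ck$ receiving a homomorphism from $X$ has one element. Hence collapsing $X$ to a point, on which a relation holds iff it is non-empty in $X$, gives a reflection into $\ck$. So $\ck$ is reflective, and therefore cocomplete and closed under limits. It is also closed under subobjects. Consequently, regular factorizations in $\ck$ exist and are those of $\Str\Sigma$. Thus $\ck$ is regular and its strong epimorphisms are surjective.

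\smallskip
(b) \textit{$\ck$ is nearly locally $\aleph_0$-presentable.}
Let $U$ be the underlying set functor and, for $\rho\in\Sigma$, let $U_\rho$ send a structure to its set of $\rho$-tuples. These functors are representable on $\Str\Sigma$, hence on the reflective subcategory $\ck$. They are jointly faithful and jointly reflect isomorphisms, so the representing objects form a strong generator of $\ck$. They also preserve directed colimits of $\Str\Sigma$. It remains to see that a coproduct $\coprod_{i\in I}K_i$ in $\ck$ is the colimit in $\Str\Sigma$ of its finite subcoproducts. If all $K_i$ are $\cc$-free, then so are their disjoint unions, and the claim is clear. If some $K_{i_0}$ is not $\cc$-free, then, for every $J\subseteq I$ containing $i_0$, the coproduct $\coprod_{j\in J}K_j$ is a point. A relation holds on it iff it is non-empty in some $K_j$, $j\in J$, and the claim follows again.

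\smallskip
(c) \textit{$\ck$ is not locally presentable.}
Given $\kappa$, take $M\in\cc$ with $|M|\geq\kappa$. A homomorphism from a member of $\cc$ to $M$ is injective and has the domain $M$. Thus the substructures of $M$ of cardinality less than $\kappa$ are $\cc$-free. They form a $\kappa$-directed diagram with the union $M$, whose colimit in $\ck$ is the reflection of $M$, a point. So $U$ does not preserve this colimit. Hence the object representing $U$ is not $\kappa$-presentable for any $\kappa$, whereas in a locally presentable category every object is presentable (see \cite{AR}, Chapter 1).
\end{proof}

\end{document}
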